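\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diam}{\mathrm{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Contracting elements in groups whose intervals are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph has stable intervals if the union of the geodesics between two
vertices moves a bounded distance when one of them is replaced by a
neighbour. Examples include weakly modular graphs and Cayley graphs with
the falsification by fellow traveller property. We show that every Morse
subset of such a graph is strongly contracting. We also prove weak rank
rigidity, in a strong form, for infinite groups that act geometrically on
these graphs: either the group has linear divergence, or it contains a
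strongly contracting element and so is virtually cyclic or acylindrically
hyperbolic.

Both results come from a lemma which says that a bound on a Gromov product
can be tested in a ball whose radius is proportional to the bound. The
lemma also provides a finite certificate for the existence of a strongly
contracting element.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a connected graph with path metric $d$. The {\em interval}
$I(x,y)$ is the set of vertices that lie on geodesics from $x$ to $y$.
Following Lang~\cite{Lang}, we say that $\Gamma$ has {\em $\beta$-stable
intervals} if every vertex of $I(x,y)$ is within distance $\beta$ of
$I(x,y')$ whenever $y$ and $y'$ are adjacent. It has {\em stable
intervals} if this holds for some $\beta$.

Many Cayley graphs with a regular language of geodesics are of this kind.
The usual way to prove regularity is to establish the {\em falsification by
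fellow traveller property} (FFTP) of Neumann and Shapiro~\cite{NS}. This
asks for a constant $K$ such that every non-geodesic path $K$-fellow
travels a shorter path with the same ends. It holds for suitable generating
sets of Coxeter groups~\cite{Noskov}, Garside groups~\cite{Holt}, Artin
groups of large type~\cite{HR} and Dyer groups~\cite{Howarth}, and it has
the following well known consequence.

\begin{proposition}\label{prop:fftp}
A graph with FFTP constant $K$ has $2K$-stable intervals.
\end{proposition}
\begin{proof}
Let $z\in I(x,y)$ and let $y'$ be adjacent to $y$. Follow a geodesic from
$x$ through $z$ to $y$, and then the edge to $y'$. This path has length at
most $d(x,y')+2$, so at most two applications of FFTP turn it into a
geodesic, which passes within $2K$ of $z$.
\end{proof}

A second source of examples is the class of weakly modular
graphs~\cite{CCHO}, which contains median graphs, Helly graphs and the
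1-skeleta of systolic complexes.

We consider two problems about the negatively curved directions in a group;
the terms used are defined in Section~\ref{sec:def}. The first is to decide
in which spaces every Morse subset is strongly contracting. The Morse
property is invariant under quasi-isometry, but it is strong contraction
that leads to actions on hyperbolic spaces and to counting theorems. The
two notions agree in CAT(0) spaces~\cite{CS,Cashen}, in median
graphs~\cite{Gen}, and in injective spaces and Helly graphs~\cite{SZ}.
Calvez and Wiest~\cite{CW} proved that Morse elements are strongly
contracting in Garside groups modulo a cyclic centre, and Ciobanu and
Genevois~\cite{CG} constructed contracting elements in the standard Cayley
graphs of Coxeter and Dyer groups. On the other hand, Rafi and
Verberne~\cite{RV} found a Cayley graph of a mapping class group in which
the two notions differ.

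The second problem is {\em weak rank rigidity}: must a group with some form
of non-positive curvature have either linear divergence or a Morse element?
The examples in~\cite{OOS} show that some hypothesis is needed. The closest
earlier work is that of Dru\c tu, Spriano and Zbinden~\cite{DSZ}. They
prove weak rank rigidity for groups with a navigable path system, among
them Helly, Coxeter, weak Garside and hierarchically hyperbolic groups, and
they obtain further cases in which Morse geodesics are strongly
contracting. We have not determined whether a graph with stable intervals
always carries such a path system, and our arguments do not use one.

We settle both problems for graphs with stable intervals. The first is
treated in Section~\ref{sec:morse}.

\medskip

\noindent{\bf Theorem \ref{thm:morse}.} {\it
In a graph with $\beta$-stable intervals, every $M$-Morse set of vertices is
$D$-strongly contracting, where $D$ depends only on $\beta$ and $M$.
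}

\medskip

The second is treated in Section~\ref{sec:rank}, where we find not only a
Morse element but a strongly contracting one.

\medskip

\noindent{\bf Theorem \ref{thm:rank}.} {\it
Let an infinite group $G$ act properly and cocompactly on a locally finite
graph $\Gamma$ with stable intervals. The following statements are
equivalent.
\begin{enumerate}
\item The divergence of $G$ is not linear.
\item Some asymptotic cone of $G$ has a cut point.
\item Every asymptotic cone of $G$ has a cut point.
\item $G$ contains a Morse element.
\item $G$ contains an element that is strongly contracting in $\Gamma$.
\item $G$ is virtually cyclic or acylindrically hyperbolic.
\end{enumerate}
}

\medskip

In particular this applies to every infinite weakly modular group, and to
every infinite group that has FFTP for some finite generating set. The
common ingredient of the two proofs is the local test of
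Section~\ref{sec:local}. In Section~\ref{sec:ex} we give some consequences,
including one for the standard Cayley graphs of Artin groups of large type.

\section{Definitions and characterizations}\label{sec:def}

All graphs are connected, all points of graphs are vertices unless we say
otherwise, and $B(x,r)$ is the closed ball. We always take the stability
constant $\beta$ to be a positive integer. Applying stability along a
geodesic from $y$ to $y'$ gives, for all $x,y,y'$,
\begin{equation}\label{eq:stable}
z\in I(x,y)\ \Longrightarrow\ d(z,I(x,y'))\le \beta\, d(y,y').
\end{equation}

A graph is {\em weakly modular} if the following holds for every vertex $x$.
Suppose that $u\ne v$ are both at distance $n$ from $x$, and that they are
either adjacent or have a common neighbour at distance $n+1$ from $x$. Then
they have a common neighbour at distance $n-1$ from $x$. A group is weakly
modular if it acts properly and cocompactly on a locally finite weakly
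modular graph. The next fact is from~\cite{CCGHO}, and we include its short
proof.

\begin{proposition}\label{prop:wm}
A weakly modular graph has $1$-stable intervals.
\end{proposition}
\begin{proof}
Let $z\in I(x,y)$ and let $y'$ be adjacent to $y$. We show that
$d(z,I(x,y'))\le1$ by induction on $d(z,y)$. This is clear if $z=y$, or if
$d(x,y')>d(x,y)$. If $d(x,y')=d(x,y)$, replace $y'$ by a common neighbour of
$y$ and $y'$ that is closer to $x$; this only shrinks $I(x,y')$. So assume
that $d(x,y')=d(x,y)-1$, and let $w\in I(z,y)$ be a neighbour of $y$. Then
$z\in I(x,w)$, and we are done if $w=y'$. Otherwise $w$ and $y'$ have a
common neighbour $u$ with $d(x,u)=d(x,y)-2$. By induction $z$ is within
distance 1 of $I(x,u)\subseteq I(x,y')$.
\end{proof}

Let $Y$ be a non-empty set of vertices, and write $\pi(x)$ for the set of
points of $Y$ nearest to $x$. The set $Y$ is {\em $M$-Morse} if every
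$(\lambda,c)$-quasi-geodesic with ends in $Y$ stays within $M(\lambda,c)$
of $Y$. It is {\em $D$-strongly contracting} if
\[
d(x,y)\le d(x,Y)\ \Longrightarrow\ \diam\,(\pi(x)\cup\pi(y))\le D.
\]
Allowing $x$ and $y$ to lie inside edges changes only the constant. An
automorphism $g$ of $\Gamma$ is {\em Morse}, or {\em strongly contracting},
if for some vertex $o$ the map $j\mapsto g^jo$ is a quasi-isometric
embedding of $\Z$ whose image has the corresponding property.

We use the following characterization of Morse sets, due to Arzhantseva,
Cashen, Gruber and Hume. It shows in particular that strongly contracting
sets are Morse.

\begin{proposition}\cite[Theorem 1.4]{ACGH}\label{prop:acgh}
The set $Y$ is Morse if and only if there is a non-decreasing function
$\rho$, with $\rho(r)/r\to0$ as $r\to\infty$, such that
\[
d(x,y)\le d(x,Y)\ \Longrightarrow\
\diam\,(\pi(x)\cup\pi(y))\le\rho(d(x,Y)).
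\]
If $Y$ is $M$-Morse, then $\rho$ can be chosen to depend only on $M$.
\end{proposition}

We refer to~\cite{DMS} for divergence and asymptotic cones, and
to~\cite{Osin} for acylindrical hyperbolicity. The facts that we need about
them are collected here.

\begin{proposition}\label{prop:known}
Let $G$ be an infinite finitely generated group.

\smallskip\noindent
{\rm(1)}~\cite{DMS} $G$ has linear divergence if and only if none of its
asymptotic cones has a cut point. If $G$ contains a Morse element, then all
of its asymptotic cones have cut points.

\smallskip\noindent
{\rm(2)}~\cite{BBF,Osin} If $G$ acts properly on a geodesic space with a
strongly contracting element, then $G$ is virtually cyclic or acylindrically
hyperbolic.

\smallskip\noindent
{\rm(3)}~\cite{Sisto} If $G$ is acylindrically hyperbolic, then it contains
a Morse element.
\end{proposition}

\section{A local test for Gromov products}\label{sec:local}

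In any metric space, define the {\em excess}
\[
e(x,o,y)=d(x,o)+d(o,y)-d(x,y),
\]
which is twice the Gromov product of $x$ and $y$ at $o$. If $u$ lies on a
geodesic from $x$ to $y$, then $e(x,o,y)\le2d(o,u)$.

Throughout this section $\Gamma$ has $\beta$-stable intervals. We first
show that excess can be removed at a linear rate. The case $k=e(x,o,y)$ is
in~\cite{Lang}, and we stop Lang's argument part of the way through.

\begin{lemma}\label{lem:move}
Let $k$ be an integer with $0\le k\le e(x,o,y)$. There is a vertex $o'$
with $d(o,o')\le\beta k$ and $e(x,o',y)\le e(x,o,y)-k$. In particular
$d(o,I(x,y))\le\beta\,e(x,o,y)$.
\end{lemma}
\begin{proof}
Let $o=y_0,y_1,\ldots,y_m=y$ be a geodesic, and put
\[
\delta_j=d(x,o)+j-d(x,y_j).
\]
These integers are non-decreasing, with $\delta_0=0$ and
$\delta_m=e(x,o,y)$. We choose $o_j\in I(x,y_j)$ inductively, starting with
$o_0=o$. If $\delta_{j+1}=\delta_j$, then
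$I(x,y_j)\subseteq I(x,y_{j+1})$, and we put $o_{j+1}=o_j$. Otherwise we
use stability to choose $o_{j+1}$ within distance $\beta$ of $o_j$.

Let $j$ be least with $\delta_j\ge k$, and put $o'=o_j$. The second case
has occurred at most $k$ times, so $d(o,o')\le\beta k$. Since
$o'\in I(x,y_j)$,
\[
d(x,o')+d(o',y)\le d(x,y_j)+m-j\le d(x,o)+d(o,y)-k. \qedhere
\]
\end{proof}

The next lemma says that if two vertices have excess at least $k$ at $o$,
then so do two vertices close to any chosen points on geodesics joining
them to $o$. The bound does not depend on how far away $x$ and $y$ are.

\begin{lemma}\label{lem:local}
Let $a\in I(x,o)$ and $b\in I(y,o)$, and let $k$ be a positive integer with
$e(x,o,y)\ge k$. Then there are $a'\in B(a,\beta^2k)$ and
$b'\in B(b,\beta^2k)$ with $e(a',o,b')\ge k$. We may take $a'=a$ if $a=x$,
and $b'=b$ if $b=y$.
\end{lemma}
\begin{proof}
Take $o'$ as in Lemma~\ref{lem:move}. By~\eqref{eq:stable} there are
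$a'\in I(x,o')$ and $b'\in I(y,o')$ within $\beta^2k$ of $a$ and $b$
respectively. If $a=x$ we choose $a'=x$, and if $b=y$ we choose $b'=y$. Now
\begin{align*}
d(x,a')+d(a',b')+d(b',y)&\le d(x,o')+d(o',y)\\
&\le d(x,o)+d(o,y)-k\\
&\le d(x,a')+d(a',o)+d(o,b')+d(b',y)-k.
\end{align*}
Cancelling $d(x,a')$ and $d(b',y)$ gives $e(a',o,b')\ge k$.
\end{proof}

It is necessary to let $a$ and $b$ move. In the square grid $\Z^2$, take
$o=(0,0)$, $a=(-n,0)$, $b=(n,0)$, $x=(-n,n)$ and $y=(n,n)$. Then
$e(a,o,b)=0$, whereas $e(x,o,y)=2n$.

\section{Morse subsets}\label{sec:morse}

Our first application of the local test is the following.

\begin{theorem}\label{thm:morse}
In a graph with $\beta$-stable intervals, every $M$-Morse set of vertices is
$D$-strongly contracting, where $D$ depends only on $\beta$ and $M$.
\end{theorem}

Fix an $M$-Morse set $Y$, let $\rho$ be given by
Proposition~\ref{prop:acgh}, and put $L=2\beta^2+2$. Choose an integer
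$k_0\ge8$ such that
\begin{equation}\label{eq:k0}
(48L+2)\,\rho(3Lk)<k/4\qquad\text{for all }k\ge k_0.
\end{equation}
The error term $\rho$ is unbounded, but Lemma~\ref{lem:local} allows us to
use it at a single scale.

\begin{lemma}\label{lem:corner}
Let $k\ge k_0$ be an integer and let $p\in\pi(x)$. Suppose that $I(p,y)$
contains a vertex $b$ with $d(p,b)=Lk$ and $d(b,Y)\le k$. Then
$e(x,p,y)<k$.
\end{lemma}
\begin{proof}
Suppose that $e(x,p,y)\ge k$. Choose $a\in I(x,p)$ with
$d(a,p)=\min\{Lk,d(x,p)\}$, and note that $p\in\pi(a)$.
Lemma~\ref{lem:local} provides $a'\in B(a,\beta^2k)$ and
$b'\in B(b,\beta^2k)$ with $e(a',p,b')\ge k$, and with $a'=a$ if $a=x$.

Both $a'$ and $b'$ are within $3Lk/2$ of $p$. So a geodesic $\sigma$ from
$a'$ to $b'$ has length at most $3Lk$ and lies in $B(p,3Lk)$. Put
$R=\rho(3Lk)$. Either $a'=a$, or $d(a,Y)=Lk\ge d(a,a')$. In both cases every
point of $\pi(a')$ is within $R$ of $p$.

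Let $u$ be the first vertex of $\sigma$ with $d(u,Y)\le k/8$, or let $u=b'$
if there is none. As $\lfloor k/8\rfloor\ge k/16$, we can cut the part of
$\sigma$ from $a'$ to $u$ into at most $48L+1$ segments of length at most
$k/8$. Each of them starts at distance more than $k/8$ from $Y$, so
Proposition~\ref{prop:acgh} applies to its two ends. Hence every point of
$\pi(u)$ is within $(48L+2)R$ of $p$, and~\eqref{eq:k0} gives
\[
d(u,p)<d(u,Y)+k/4.
\]
This inequality fails for $b'$, because $d(b',Y)\le(\beta^2+1)k$ and
$d(b',p)\ge(L-\beta^2)k=(\beta^2+2)k$. Therefore $u\neq b'$, so
$d(u,Y)\le k/8$ and $d(u,p)<k/2$. But then $e(a',p,b')\le2d(u,p)<k$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morse}]
Choose an integer $k_1\ge\max\{k_0,M(1,0)\}$. We claim that
\begin{equation}\label{eq:gate}
e(y,q,z)\le2Lk_1\qquad\text{for all }y,\ q\in\pi(y)\text{ and }z\in Y.
\end{equation}
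If $d(q,z)\le Lk_1$, this follows from $e(y,q,z)\le2d(q,z)$. Otherwise let
$b$ be the vertex at distance $Lk_1$ from $q$ on a geodesic from $q$ to $z$.
Then $d(b,Y)\le M(1,0)\le k_1$, and Lemma~\ref{lem:corner} gives
$e(y,q,z)<k_1$.

Now put $r=2\beta Lk_1$, choose an integer $k_2\ge\max\{k_0,M(1,2r)\}$, and
put $D_0=Lk_2+r$. Suppose that $p\in\pi(x)$ and $q\in\pi(y)$ satisfy
$d(p,q)>D_0$. By~\eqref{eq:gate} with $z=p$, and Lemma~\ref{lem:move}, there
is a vertex $b_0\in I(p,y)$ with $d(b_0,q)\le r$. Thus $d(p,b_0)>Lk_2$.

Let $b$ be the vertex at distance $Lk_2$ from $p$ on a geodesic from $p$ to
$b_0$, so that $b\in I(p,y)$. Following this geodesic by one from $b_0$ to
$q$ gives a $(1,2r)$-quasi-geodesic with ends in $Y$. Hence
$d(b,Y)\le k_2$, and Lemma~\ref{lem:corner} gives $e(x,p,y)<k_2$. Since
$d(p,y)>Lk_2$, we obtain
\[
d(x,y)>d(x,p)+d(p,y)-k_2>d(x,Y).
\]
So if $d(x,y)\le d(x,Y)$, then every point of $\pi(x)$ is within $D_0$ of
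every point of $\pi(y)$. We may therefore take $D=2D_0$.
\end{proof}

\section{Cut points and contracting elements}\label{sec:rank}

We now turn to weak rank rigidity.

\begin{theorem}\label{thm:rank}
Let an infinite group $G$ act properly and cocompactly on a locally finite
graph $\Gamma$ with stable intervals. The following statements are
equivalent.
\begin{enumerate}
\item The divergence of $G$ is not linear.
\item Some asymptotic cone of $G$ has a cut point.
\item Every asymptotic cone of $G$ has a cut point.
\item $G$ contains a Morse element.
\item $G$ contains an element that is strongly contracting in $\Gamma$.
\item $G$ is virtually cyclic or acylindrically hyperbolic.
\end{enumerate}
\end{theorem}

The new implication is (2)$\Rightarrow$(5). We prove it by way of a
condition that involves only a bounded part of $\Gamma$.

Suppose that $\Gamma$ has $\beta$-stable intervals and fix a vertex $o$.
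Given $g\in G$, write $\ell=d(o,go)$ and $o_j=g^jo$. For a vertex $a$ with
$d(o,a)\le\ell$, put $U(a)=B(a,\ell/10)$ if $d(o,a)=\ell$, and $U(a)=\{a\}$
otherwise. Let $k$ be a positive integer with $10\beta^2k\le\ell$. We call
$(g,k)$ a {\em bottleneck} if the following two conditions hold.
\begin{itemize}
\item[(B1)] $e(a,o,b)<k$ for all $a\in B(o_{-1},\ell/5)$ and
$b\in B(o_1,\ell/5)$.
\item[(B2)] For each $a\in B(o,\ell)$ there is an $\epsilon\in\{1,-1\}$ such
that $e(a',o,o_\epsilon)<k$ for all $a'\in U(a)$.
\end{itemize}
Both conditions are unchanged when $g$ is replaced by $g^{-1}$.

\begin{lemma}\label{lem:cert}
If $(g,k)$ is a bottleneck, then $g$ is strongly contracting.
\end{lemma}
\begin{proof}
We first show that every vertex $x$ satisfies $e(x,o,o_\epsilon)<k$ for some
$\epsilon\in\{1,-1\}$. If $d(x,o)<\ell$, this is (B2). Otherwise choose
$a\in I(x,o)$ with $d(a,o)=\ell$, and let $\epsilon$ be given by (B2). If we
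had $e(x,o,o_\epsilon)\ge k$, then Lemma~\ref{lem:local} with
$b=y=o_\epsilon$ would give $a'\in B(a,\beta^2k)\subseteq U(a)$ with
$e(a',o,o_\epsilon)\ge k$, contrary to (B2).

Put $f_x(j)=d(x,o_j)$. Translating by $g^j$, we see that for each $j$ at
least one of $f_x(j+1)$ and $f_x(j-1)$ exceeds $f_x(j)+\ell-k$. In
particular, if $f_x(j)\ge f_x(j-1)$ then $f_x(j+1)>f_x(j)+\ell-k$, and
similarly in the other direction. Let $m$ be a point at which $f_x$ attains
its minimum. By induction,
\begin{equation}\label{eq:vee}
\begin{aligned}
f_x(j+1)&>f_x(j)+\ell-k&&\text{for }j\ge m+1,\\
f_x(j-1)&>f_x(j)+\ell-k&&\text{for }j\le m-1.
\end{aligned}
\end{equation}
Taking $x=o$ and $m=0$ shows that $j\mapsto o_j$ is a quasi-isometric
embedding. Let $Y$ be its image.

Suppose that $f_x$ and $f_y$ attain their minima at $m$ and $m'$, where
$|m'-m|\ge4$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that
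$m'\ge m+4$. Put $j=m+2$. By~\eqref{eq:vee},
\[
e(x,o_{j-1},o_j)<k\qquad\text{and}\qquad e(y,o_{j+1},o_j)<k.
\]
So Lemma~\ref{lem:move} gives $a\in I(x,o_j)$ within $\beta k$ of $o_{j-1}$,
and $b\in I(y,o_j)$ within $\beta k$ of $o_{j+1}$. Since
$\beta k+\beta^2k\le\ell/5$, Lemma~\ref{lem:local} and the translate of (B1)
by $g^j$ show that $e(x,o_j,y)<k$. Also $f_y(j)>\ell-k$
by~\eqref{eq:vee}. Hence
\[
d(x,y)>f_x(j)+f_y(j)-k>d(x,Y)+\ell-2k>d(x,Y).
\]
So $d(x,y)\le d(x,Y)$ implies $|m'-m|\le3$, for all choices of $m$ and $m'$.
It follows that $Y$ is $6\ell$-strongly contracting.
\end{proof}

To find a bottleneck we use the action of sequences of group elements on an
asymptotic cone, as in the work of Dru\c tu and Sapir~\cite{DS}.

\begin{lemma}\label{lem:cut}
If some asymptotic cone of $G$ has a cut point, then there is a bottleneck.
\end{lemma}
\begin{proof}
Since $G$ is quasi-isometric to $\Gamma$ and acts cocompactly, some
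asymptotic cone $C$ of $\Gamma$ based at $o$ has a cut point. Let $\omega$
be its ultrafilter, $(\lambda_n)$ its scaling sequence and $\bar o$ its base
point. The space $C$ is geodesic. The group $\widehat G$ of sequences
$(g_n)$ in $G$ with $d(o,g_no)=O(\lambda_n)$ acts transitively on $C$ by
isometries, so $\bar o$ is a cut point. By a {\em component} we mean a
component of $C\setminus\{\bar o\}$.

We claim that there is a $g\in\widehat G$ for which $g\bar o$ and
$g^{-1}\bar o$ lie in different components. Choose components $A\ne A'$ and
$u,v\in\widehat G$ with $u\bar o\in A$ and $v\bar o\in A'$. If
$u^{-1}\bar o\notin A$, take $g=u$, and if $v^{-1}\bar o\notin A'$, take
$g=v$. Otherwise a geodesic from $u^{-1}\bar o\in A$ to $v\bar o\in A'$
passes through $\bar o$. Its translate by $u$ joins $\bar o$ to $uv\bar o$
and passes through $u\bar o$, so $uv\bar o\in A$. Its translate by $v^{-1}$
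joins $v^{-1}u^{-1}\bar o$ to $\bar o$ and passes through $v^{-1}\bar o$, so
$(uv)^{-1}\bar o\in A'$. Thus we can take $g=uv$.

Write $g=(g_n)$, and put
\[
\ell_n=d(o,g_no),\qquad k_n=\lfloor\ell_n/(10\beta^2)\rfloor,\qquad
\bar\ell=d(\bar o,g\bar o)>0.
\]
Then $\lim_\omega k_n/\lambda_n>0$. We show that $(g_n,k_n)$ is a bottleneck
for $\omega$-almost all $n$. Observe that if $e(\bar a,\bar o,\bar b)>0$ in
$C$, then a geodesic from $\bar a$ to $\bar b$ misses $\bar o$, and so
$\bar a$ and $\bar b$ lie in the same component.

Suppose that (B1) fails for $\omega$-almost all $n$. In the limit we obtain
$\bar a$ and $\bar b$, within $\bar\ell/5$ of $g^{-1}\bar o$ and $g\bar o$
respectively, with $e(\bar a,\bar o,\bar b)>0$. Then $g^{-1}\bar o$,
$\bar a$, $\bar b$ and $g\bar o$ all lie in one component, contrary to the
choice of $g$.

Suppose that (B2) fails for $\omega$-almost all $n$. Then there are
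$a_n\in B(o,\ell_n)$ and $a_n^{\pm}\in U(a_n)$ with
$e(a_n^\pm,o,g_n^{\pm1}o)\ge k_n$. By the observation, the limit
$\bar a^\pm$ lies in the component of $g^{\pm1}\bar o$. If
$d(o,a_n)<\ell_n$ for $\omega$-almost all $n$, then $\bar a^+=\bar a^-$. If
not, then $\bar a^+$ and $\bar a^-$ are both within $\bar\ell/10$ of a point
at distance $\bar\ell$ from $\bar o$. In either case they lie in the same
component, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Lemmas~\ref{lem:cut} and~\ref{lem:cert} give (2)$\Rightarrow$(5).
Proposition~\ref{prop:known} gives (1)$\Leftrightarrow$(2) and
(5)$\Rightarrow$(6)$\Rightarrow$(4)$\Rightarrow$(3); note that an element of
infinite order in a virtually cyclic group is Morse. The implication
(3)$\Rightarrow$(2) is trivial.
\end{proof}

\section{Consequences and examples}\label{sec:ex}

Conditions (1)--(4) of Theorem~\ref{thm:rank} are quasi-isometry
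invariants. So we obtain the following, which was proved for Helly groups
in~\cite{SZ}.

\begin{corollary}
Let $G$ and $H$ be quasi-isometric groups, each of which acts properly and
cocompactly on a locally finite graph with stable intervals. If $G$ is
acylindrically hyperbolic, then so is $H$.
\end{corollary}

For Cayley graphs, strong contraction controls counting in the word metric.

\begin{corollary}\label{cor:count}
Let $G$ be a group with a finite generating set $X$ that has FFTP. Suppose
that $G$ is not virtually cyclic and that its divergence is not linear.
Then $G$ has Morse elements, and all of them are strongly contracting in the
Cayley graph for $X$. With respect to $X$, these elements are exponentially
generic, $G$ is growth tight, and the conjugacy growth series of $G$ is
transcendental.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:fftp} and
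Theorems~\ref{thm:morse} and~\ref{thm:rank}. The other three hold for any
Cayley graph of a non-virtually cyclic group in which some element is
strongly contracting, by~\cite{Yang}, \cite{ACT} and~\cite[Corollary
1.8]{GY} respectively.
\end{proof}

Conditions (B1) and (B2) can be checked in a finite ball of a Cayley graph.
So, given $\beta$ and a solution to the word problem, we can test the pairs
$(g,k)$ one after another. By Lemmas~\ref{lem:cert} and~\ref{lem:cut}, this
search halts if and only if $G$ contains a Morse element. It then returns a
strongly contracting element together with a contraction constant.

We end with three families of examples.

\smallskip\noindent
{\bf 1.} By Proposition~\ref{prop:wm}, Morse subsets of weakly modular
graphs are strongly contracting, and an infinite weakly modular group has
linear divergence unless it is virtually cyclic or acylindrically
hyperbolic. This includes systolic groups, acting on the 1-skeleta of their
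systolic complexes.

\smallskip\noindent
{\bf 2.} An Artin group of large type has FFTP for its standard
generators~\cite{HR}, and it is acylindrically hyperbolic if its rank is at
least 3~\cite{Vaskou}. In that case all the conclusions of
Corollary~\ref{cor:count} hold for the standard generating set.

\smallskip\noindent
{\bf 3.} The Cayley graph of Rafi and Verberne~\cite{RV} contains a Morse
axis that is not strongly contracting. By Theorem~\ref{thm:morse} its
intervals are not stable, and so that generating set does not have FFTP.

\smallskip
A regular language of geodesics does not imply FFTP for the same generating
set~\cite{Elder}. We do not know whether Theorems~\ref{thm:morse}
and~\ref{thm:rank} hold for every Cayley graph whose geodesics form a
regular language.

\end{document}
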